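# AI Information Synthesis and Content Polarization: A Tangent-Line Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Content producers who compete with a free artificial intelligence (AI) synthesizer may respond by specializing. Liu and Zhu (2026) formalize this effect in a theorem with three regimes: as AI becomes more reliable, it is first irrelevant, then lowers prices, and finally takes readers and polarizes content. This paper gives a simpler, self-contained proof. A producer's problem is compared with that of a monopolist whose customers all have the same outside option. The Cauchy–Schwarz inequality and a tangent line to $\sqrt{\gamma^2z^2+\sin^2z}$ then settle all three regimes together, and no profit function is differentiated. The proof covers arbitrary deviations in emphasis and target, and it establishes uniqueness among symmetric equilibria without presuming connected readerships.

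***Keywords***: Generative AI, Polarization, Content Markets, Spatial Competition

## 1 Introduction

A technology that gives readers balanced information also changes whom the other sources of information write for. Liu and Zhu (2026) study this effect in a market where producers divide a fixed capacity between information that everyone values and information that suits particular tastes. Their main result, Theorem 1, describes the symmetric equilibrium at every level of AI reliability below $1/\sqrt2$. Once AI attracts the readers who are worst matched to the producers, content shifts toward the tastes of those who stay.

Their proof takes the three regimes in turn. It differentiates a profit integral with moving endpoints in each regime, obtains two second-order conditions through the implicit function theorem, and proves by a further calculation that the resulting system has one solution. These conditions concern small changes in vertical emphasis at a fixed target.

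This paper replaces that analysis with one argument. The most value a producer can deliver to an arc of readers of half-width $z$ is proportional to

$$g(z)=\sqrt{\gamma^2z^2+\sin^2z},$$

by the Cauchy–Schwarz inequality. If every reader had the same outside option $c$, the producer would maximize $g(z)-cz$, which amounts to drawing a tangent to $g$. Actual outside options vary across readers. In the candidate equilibrium, however, they lie below a single level $c$ on the producer's own arc and above it elsewhere. A one-line inequality then shows that the solution for a constant outside option remains a best response. The regimes differ only in the value of $c$ and in which alternative sets the price.

The argument is global, so it also covers large deviations and changes of target. One additional trigonometric inequality deals with disconnected readerships, which the original analysis sets aside. As a by-product, the equilibrium is shown to maximize total surplus.

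Section 2 credits earlier work, and Section 3 restates the model. Section 4 gives the theorem and the idea of its proof. Section 5 records the by-product, and Section 6 concludes. The full proof is in the Appendix.

## 2 Literature Review

The model, the assumptions, Lemmas 1 and 2, and the equilibrium formulas in Theorem 1 are taken from Liu and Zhu (2026). Their auxiliary function $\Phi(\gamma,\cdot)$ is a constant multiple of $g'$, and they show by direct differentiation that it decreases on the relevant range. Their market builds on Perego and Yuksel (2022), who study competing information providers without AI. The valuation of signals and the pricing stage go back to that paper. No result of either paper is assumed here.

The circle of tastes follows Salop (1979), and Bar-Isaac, Caruana, and Cuñat (2023) study firms that locate inside the circle. The truth-or-noise description of AI follows Lewis and Sappington (1994) and Johnson and Myatt (2006).

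Two older ideas guide the proof. Lederer and Hurter (1986) show that, under discriminatory pricing, a firm gains from a location exactly when that location lowers the total cost of serving the market. Certifying an allocation by supporting prices is familiar from assignment problems (Shapley and Shubik 1971). The contribution here is to show that one constant price supports the equilibrium of this model, through the tangent and merging inequalities of Lemma A1.

## 3 The Model

### 3.1 State of an Event and Consumers

The state $\omega$ is a standard normal vector in $\mathbb R^3$. A unit mass of consumers have types $t$ distributed uniformly on the circle $\mathbb R/2\pi\mathbb Z$, and $|t-t'|$ denotes circular distance. Fix $\gamma>0$ and let $\theta(t)=(\gamma,\cos t,\sin t)$. Type $t$ receives $\theta(t)\cdot\omega$ if she takes an action and zero if she abstains.

### 3.2 Content Producers

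Each of $N$ producers picks $b_n\in\mathbb R^3$ with $\|b_n\|\le1$. Its readers observe $b_n\cdot\omega$ plus independent standard normal noise. The sign of $b_n$ is immaterial, and Lemma 1 shows that shortening $b_n$ never helps. It therefore suffices to consider

$$b_n=\left(\sqrt{x_n},\ \sqrt{1-x_n}\cos t_n,\ \sqrt{1-x_n}\sin t_n\right),$$

where $x_n\in[0,1]$ is the vertical emphasis and $t_n$ is the target.

### 3.3 Role of AI

AI is free. It reports $\omega$ with probability $\alpha$ and an independent copy of $\omega$ otherwise. The consumer does not learn which occurred.

### 3.4 Game Sequence and Equilibrium Concept

Producers first choose content simultaneously. Having seen these choices, they quote nonnegative, type-specific prices $p_n(t)$. Each consumer then selects one source, observes its output, and decides whether to act. Ties between sources go to the higher gross value, and then follow a fixed order in which AI comes last.

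A perfect Bayesian equilibrium in pure strategies is *symmetric* if all producers choose the same emphasis and their targets are equally spaced. Deviations are unrestricted. Uniqueness is understood up to rotation and relabeling.

Two conventions are implicit in the original statement. A producer quotes zero to types it does not serve, and the fixed order assigns a type at the common endpoint of two readerships.

## 4 Equilibrium Analysis

### 4.1 Consumer Decisions

**Lemma 1.** *Let $\lambda=1/(2\sqrt\pi)$. A unit vector $b_n$ gives type $t$ information worth $\lambda|\theta(t)\cdot b_n|$, and a shorter vector in the same direction gives no more. AI gives every type information worth $\lambda\alpha\sqrt{2(\gamma^2+1)}$.*

The proof is in the Appendix. From now on, values and prices are measured in units of $\lambda$, so that

$$v_n(t)=\left|\gamma\sqrt{x_n}+\sqrt{1-x_n}\cos(t-t_n)\right|,\qquad v_{AI}=a\equiv\alpha\sqrt{2(\gamma^2+1)}.$$

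### 4.2 Producer Strategies

Write $V_{-n}=\max_{m\ne n}v_m$, $O_n=\max\{a,V_{-n}\}$, and $y_+=\max\{y,0\}$.

**Lemma 2.** *After any content choices, equilibrium prices are $p_n=(v_n-O_n)_+$, and each consumer uses a source of highest gross value. Producer $n$'s profit is therefore proportional to $\int(v_n-O_n)_+\,dt$.*

*Proof.* At these prices the consumer takes a best source and keeps the second-highest value as surplus. A seller cannot raise its price, and no other producer can sell at a positive price. So the prices form an equilibrium.

Conversely, in any equilibrium producer $n$ can sell at every nonnegative price below $v_n-O_n$. A sale by $n$ cannot leave the consumer less than $O_n$, because she would prefer AI or the best rival would profitably undercut. Hence $n$ sells if $v_n>O_n$, sells only if $v_n\ge O_n$, and charges $v_n-O_n$ when it sells. ∎

### 4.3 Equilibrium Effects of AI

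Let $h=\pi/N$. The assumptions are those of Liu and Zhu (2026).

**Assumption 1.** *$N\ge2$. If $\gamma<1$, then $N$ is at least the smallest integer $M\ge2$ with $\gamma^2\pi/M\ge\sin^3(\pi/M)$.*

**Assumption 2.** *$0<\alpha<1/\sqrt2$.*

**Theorem 1.** *Under Assumptions 1 and 2 there is exactly one symmetric equilibrium. Its targets $t_n$ are $2h$ apart. With*

$$\underline\alpha=\frac{\gamma^2h+\sin h\cos2h}{\sqrt{2(\gamma^2+1)(\gamma^2h^2+\sin^2h)}},\qquad \overline\alpha=\frac{\gamma^2h+\sin h\cos h}{\sqrt{2(\gamma^2+1)(\gamma^2h^2+\sin^2h)}},$$

*it is described as follows.*

1. *If $\alpha\le\underline\alpha$, the common emphasis is $x^*=\gamma^2h^2/(\gamma^2h^2+\sin^2h)$ and prices are $p_n=(v_n-V_{-n})_+$. Producer $n$ serves the types with $|t-t_n|\le h$, and for these types an adjacent producer attains $V_{-n}$. Nobody uses AI.*

2. *If $\underline\alpha<\alpha\le\overline\alpha$, content and consumers' choices are those of Case 1. There is a unique $\hat\delta\in(0,h]$ such that*

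$$p_n(t)=\begin{cases}v_n(t)-v_{AI},&|t-t_n|\le\hat\delta,\\ v_n(t)-V_{-n}(t),&\hat\delta<|t-t_n|\le h,\\ 0,&\text{otherwise.}\end{cases}$$

3. *If $\alpha>\overline\alpha$, prices are $p_n=(v_n-v_{AI})_+$. There is a unique $\delta^*\in(0,h)$ such that producer $n$ serves exactly the types with $|t-t_n|\le\delta^*$, and all other types use AI. The pair $(x^*,\delta^*)$ is the only solution with $\delta^*\in(0,h)$ of*

$$\cos\delta^*=\frac{\alpha\sqrt{2(\gamma^2+1)}-\gamma\sqrt{x^*}}{\sqrt{1-x^*}},\qquad x^*=\frac{\gamma^2(\delta^*)^2}{\gamma^2(\delta^*)^2+\sin^2\delta^*}.$$

The three cases have a common description. Set $c=\max\{a,g'(h)\}$ and define $\delta\in(0,h]$ by $g'(\delta)=c$. Each producer serves the arc of half-width $\delta$ around its target, using the content best suited to that arc. To see why no deviation pays, note that any alternative value function $\tilde v$ satisfies

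$$(\tilde v-O_n)_+\le(\tilde v-c)_++(c-O_n)_+.$$

The last term does not depend on the deviation. The equilibrium content maximizes the integral of the first term on the right, and it makes the inequality an equality.

Polarization can be read from the same description. Above $\overline\alpha$, a rise in $\alpha$ raises $c$ and shortens the arc. This lowers $x^*=\gamma^2/[\gamma^2+(\sin\delta/\delta)^2]$.

## 5 Extension

The constant $c$ also answers the planner's problem. Total surplus is the average of $\max\{a,v_1,\dots,v_N\}$ over types.

**Proposition 1.** *Under Assumptions 1 and 2, the equilibrium of Theorem 1 maximizes total surplus over all content profiles, symmetric or not.*

Thus, in the baseline model, the specialization induced by AI is efficient for consumers' private decisions. The proof is in the Appendix.

## 6 Conclusion

The three regimes of Liu and Zhu (2026) come from one problem, the maximization of $g(z)-cz$. Solving it gives the equilibrium formulas and verifies them against all deviations. The argument uses the fact that AI's value does not depend on producers' content. Whether a similar bound works when reliability is endogenous is not addressed here.

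## Appendix

### Proof of Lemma 1:

A consumer acts when her posterior mean of $\theta\cdot\omega$ is positive. If that mean is distributed as $N(0,\sigma^2)$, the information is worth $\sigma/\sqrt{2\pi}$. For a producer, $\sigma=|\theta\cdot b_n|/\sqrt{1+\|b_n\|^2}$. This weakly increases as $b_n$ is scaled up, and it equals $|\theta\cdot b_n|/\sqrt2$ at unit length. AI's report $\zeta$ has the same law whether or not it is true. The posterior mean is therefore $\alpha\,\theta\cdot\zeta$, and $\sigma=\alpha\sqrt{\gamma^2+1}$. ∎

### Proof of Theorem 1:

Write $(r,q)=(\sqrt x,\sqrt{1-x})$ and $f(u)=\gamma r+q\cos u$. A type at distance $u\in[0,\pi]$ from the target values this content at $|f(u)|$. By Cauchy–Schwarz,

$$\int_0^zf=\gamma rz+q\sin z\le g(z).\tag{A1}$$

For $z\in(0,\pi]$, equality holds exactly when $(r,q)=(\gamma z,\sin z)/g(z)$. Call the corresponding function $f_z$, and note that

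$$f_z(z)=\frac{\gamma^2z+\sin z\cos z}{g(z)}=g'(z).$$

**Lemma A1.**

(i) *(Tangent.) On $(0,\pi/2]$, $g'$ is positive and strictly decreasing, with $g'(0+)=\sqrt{\gamma^2+1}$. If $\delta\in(0,\pi/2]$ and $c=g'(\delta)$, then $\delta$ maximizes $g(z)-cz$ over $[0,\pi]$.*

(ii) *(Merging.) Let $y,w>0$, $z=y+w\le\pi$, and $\Delta=\sin y+\sin w-\sin z$. If $k\in\{1,2\}$ and $k\sin^2(z/2)<\gamma^2$, then every unit vector $(r,q)$ satisfies*

$$\gamma r(y-w)+q(\sin z+k\Delta)<g(z).$$

*Proof.* (i) Positivity and the limit follow from the formula for $g'$. With $G=g^2$, we have $4g^3g''=2GG''-(G')^2$. The right side vanishes at $0$ and has derivative $2GG'''=-8G\sin2z$, so it falls on $[0,\pi/2]$ and rises on $[\pi/2,\pi]$. Hence $g$ is strictly concave up to some point beyond $\pi/2$, and convex from there to $\pi$. The maximum of $g(z)-cz$ is therefore attained at $\delta$ or at $\pi$. But $\pi$ is no better than $\pi/2$, because $c\ge g'(\pi/2)$ gives

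$$g(\pi/2)+\frac{c\pi}2\ge g(\pi/2)+\frac{(\gamma\pi/2)^2}{g(\pi/2)}\ge\gamma\pi=g(\pi).$$

(ii) We have $0\le\Delta=4\sin\frac z2\sin\frac y2\sin\frac w2\le yw\sin\frac z2$ and $\sin z+\Delta=\sin y+\sin w\le2\sin\frac z2$. Since $k\le2$,

$$(\sin z+k\Delta)^2-\sin^2z\le2k\Delta(\sin z+\Delta)\le4k\,yw\sin^2\tfrac z2<4\gamma^2yw.$$

As $4yw=z^2-(y-w)^2$, this says $\gamma^2(y-w)^2+(\sin z+k\Delta)^2<g(z)^2$. Now apply Cauchy–Schwarz. ∎

Assumption 1 enters through two inequalities:

$$\gamma^2h\ge\sin^3h,\qquad g'(h)^2+\gamma^2>1.\tag{A2}$$

The first is clear for $\gamma\ge1$. For $\gamma<1$ it holds because $\sin^3h/h$ decreases with $N$. Indeed, this ratio increases in $h$ on $(0,\pi/3]$, where $3h\cos h>\sin h$, and its value $9\sqrt3/(8\pi)$ at $\pi/3$ is below its value $2/\pi$ at $\pi/2$.

For the second, put $s=\sin h$ and $\kappa=\gamma^2h\ge s^3$. Then $\kappa+s\cos h\ge s^3+s\cos^2h=s$. Expanding gives

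$$g(h)^2\left[g'(h)^2+\gamma^2-1\right]=\kappa\left[2(\kappa+s\cos h)-\frac{s^4}\kappa+\frac{s^2}h-h\right]\ge\kappa\left[s+\frac{s^2}h-h\right]>0,$$

since $s/h\ge2/\pi$ and $2/\pi+4/\pi^2>1$.

**Step 1: The candidate.** Let $c=\max\{a,g'(h)\}$. Assumption 2 says that $a<g'(0+)$, so exactly one $\delta\in(0,h]$ has $g'(\delta)=c$. Let every producer use $f_\delta$, with targets $2h$ apart. Call $\{t:|t-t_n|\le\delta\}$ the *arc* of producer $n$.

The function $f_\delta$ is strictly decreasing and equals $c$ at $\delta$. Its coefficients satisfy $r\ge\gamma q$. Also, (A2) gives $c^2>1-\gamma^2$. Hence

$$-f_\delta\le q-\gamma r\le q(1-\gamma^2)<c.$$

So $v_n\ge c$ on $n$'s arc, strictly in its interior, and $v_n<c$ off it. The arcs have disjoint interiors, and either they cover the circle or $c=a$. It follows that

$$O_n\le c\le v_n\ \text{ on $n$'s arc},\qquad v_n<c\le O_n\ \text{ off it}.\tag{A3}$$

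**Step 2: No deviation pays.** We first show that every content choice satisfies

$$\int_0^\pi(|f|-c)_+\le g(\delta)-c\delta.\tag{A4}$$

Up to endpoints, $f>c$ on an interval $[0,y]$ and $f<-c$ on an interval $[\pi-w,\pi]$. Put $z=y+w\le\pi$. If $w=0$, then (A1) bounds the integral by $g(z)-cz$.

If $w>0$, then $y>0$ as well, because $f(0)\ge-f(\pi)$. Adding the equations $f(y)=c$ and $-f(\pi-w)=c$ gives

$$2c=q(\cos y+\cos w)\le2\cos(z/2).$$

Thus $\sin^2(z/2)\le1-c^2<\gamma^2$. The integral equals $\gamma r(y-w)+q(\sin z+\Delta)-cz$, which is below $g(z)-cz$ by Lemma A1(ii) with $k=1$. In both cases, Lemma A1(i) yields (A4).

Now let producer $n$ deviate to any emphasis and any target, with value function $\tilde v$. The integral of $(\tilde v-c)_+$ over the circle does not depend on the target, so

$$\int(\tilde v-O_n)_+\le\int(\tilde v-c)_++\int(c-O_n)_+\le2\left[g(\delta)-c\delta\right]+\int(c-O_n)_+.$$

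By (A3) and (A1), both inequalities are equalities at $\tilde v=v_n$. The candidate is therefore an equilibrium.

**Step 3: The three cases.** Observe that $\sqrt{2(\gamma^2+1)}\,\underline\alpha=f_h(2h)$ and $\sqrt{2(\gamma^2+1)}\,\overline\alpha=f_h(h)=g'(h)$.

Suppose $\alpha\le\overline\alpha$. Then $\delta=h$, $x^*=\gamma^2h^2/g(h)^2$, and the arcs cover the circle. By (A3) and Lemma 2, each producer serves its arc and quotes zero elsewhere.

The first inequality in (A2) reads $\gamma r\ge q\sin^2h$, which gives $-f_h\le q-\gamma r\le f_h(2h)$. So at distance $u\le h$ from $t_n$, the best rival is the nearest one, and $V_{-n}=f_h(2h-u)$. This increases strictly from $f_h(2h)$ to $f_h(h)$. If $\alpha\le\underline\alpha$, then $O_n=V_{-n}$ throughout, which is Case 1. Otherwise $V_{-n}$ reaches $a$ at exactly one distance $\hat\delta\in(0,h]$, which is Case 2.

Suppose $\alpha>\overline\alpha$. Then $c=a$ and $\delta<h$. By (A3), $O_n=a$ on $n$'s arc and $v_n<a$ off it. This gives the prices and choices of Case 3, with $\delta^*=\delta$. The second equation of the system says that the content is $f_{\delta^*}$. The first then says $g'(\delta^*)=a$, which has exactly one root in $(0,h)$.

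**Step 4: Uniqueness.** Take any symmetric equilibrium, with content $f$ and $t_n=0$. Profits are positive. Indeed, some $\theta(t)$ is parallel to no rival's vector, and the deviation $\theta(t)/\|\theta(t)\|$ is worth $\sqrt{\gamma^2+1}>O_n(t)$ to type $t$, so it also beats $O_n$ nearby. Hence $q>0$, and $r>0$ if $N$ is even, since otherwise two producers would offer identical values.

A producer's value is the larger of a *front value*, $f(\text{distance to its target})$, and a *back value*, $f(\text{distance to the antipode of its target})-2\gamma r$. For even $N$, antipodes are targets, so a back value is never the best offer. For odd $N$, antipodes are the midpoints between adjacent targets. The best offer on $[0,h]$ is then the largest of $a$, the decreasing front value $f(t)$, and the increasing back value $f(h-t)-2\gamma r$.

In either case, by the symmetry of the profile, the set of $t\in[0,\pi]$ with $v_n>O_n$ consists, up to endpoints, of a front interval $[0,y]$ and a back interval $[\pi-w,\pi]$. Here $y>0$, $w\ge0$, and $z=y+w\le h$. Moreover $f(y)\ge a$, with equality if $z<h$, because AI then serves the types between $y$ and $h-w$. All deviations below keep the target at $0$, so profits can be computed on $[0,\pi]$.

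Suppose that $w>0$, so that $N$ is odd. For $0\le u\le w$,

$$O_n(z-u)\le f(u),\qquad O_n(\pi-u)\ge f(z-u).$$

The first bound holds because the best offer at $z-u\in[y,h]$ is either $a\le f(w)$ or $f(h-z+u)-2\gamma r$. For the second, use the rival with target $\pi-h$ if $z=h$, and use $a=f(y)$ if $z<h$.

Replacing the back interval by $[y,z]$ therefore raises the integral of $O_n$ by at most

$$\int_0^w[f(u)-f(z-u)]\,du=q\Delta.$$

The value that $n$ currently delivers is $\gamma r(y-w)+q(\sin z+\Delta)$, whereas $f_z$ delivers $g(z)$ on $[0,z]$. So switching to $f_z$ gains at least

$$g(z)-\gamma r(y-w)-q(\sin z+2\Delta).$$

This is positive by Lemma A1(ii) with $k=2$. That lemma applies because $h\le\pi/3$ gives $1+\cos h\ge3/2$ and $\sin h/h>2/3$, whence

$$\gamma^2\ge\frac{\sin^3h}h=(1-\cos h)(1+\cos h)\frac{\sin h}h>1-\cos h\ge2\sin^2\frac z2.$$

This contradicts equilibrium, so $w=0$.

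Profit is now $\int_0^y(f-O_n)$, and switching to $f_y$ earns at least $g(y)-\int_0^yO_n$. The equality case of (A1) forces $f=f_y$. Thus $g'(y)=f(y)\ge a$, with equality if $y<h$. Since $g'$ is strictly decreasing, $g'(y)=\max\{a,g'(h)\}=c$. Hence $y=\delta$, and the equilibrium is the candidate of Step 1. ∎

### Proof of Proposition 1:

Since $a\le c$, every content profile satisfies $\max\{a,v_1,\dots,v_N\}\le c+\sum_n(v_n-c)_+$ at every type. By (A4), total surplus is at most $c+N[g(\delta)-c\delta]/\pi$. The equilibrium attains this bound, because its arcs have disjoint interiors, it attains (A4), and $c=a$ whenever some type lies outside all arcs. ∎
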